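\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{titlepage}
\title{\Large Sharp Bounds on Flavor Violation in Supersymmetric Models\\
with an Anomalous $U(1)$ Flavor Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study supergravity models in which an anomalous $U(1)_X$ generates the Yukawa hierarchy and the dilaton breaks supersymmetry. The dilaton K\"ahler potential is left arbitrary. We show that the $D_X$-term and the flavon $F$-term are given by two moments of the curvature of the dilaton manifold, taken over all couplings weaker than the physical one. A bound on the curvature then gives optimal lower bounds on both, valid for any superpotential and any number of moduli. For every dilaton K\"ahler potential and every sum of gaugino condensates with realistic exponents, a vacuum with non-tachyonic sfermions has a region of negative energy at weaker coupling. Metastable vacua do exist, with any value of the $D_X$-term and with arbitrarily small flavor violation at tree level.
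\end{titlepage}

\section{Introduction}

A gauged horizontal symmetry can explain the fermion mass hierarchy~\cite{fn}. In a supersymmetric theory it also makes the soft terms depend on flavor. How small this dependence can be is a central question for models based on an anomalous $U(1)_X$~\cite{ir}.

In these models the anomaly is canceled by a shift of the dilaton $S$~\cite{gs}, and the dilaton K\"ahler potential $K$ induces a Fayet-Iliopoulos term. A flavon $\phi$ of charge $-1$ compensates it. In Planck units,
\begin{equation}
\epsilon^2\equiv|\langle\phi\rangle|^2=-\tfrac12\,\delta_{GS}K' ,
\end{equation}
and the fermion masses call for $\epsilon\sim\lambda\simeq0.2$. The same $U(1)_X$ may take part in supersymmetry breaking~\cite{dp}.

Eyal~\cite{eyal} analyzed this class of models with $\langle F_S\rangle$ and $\langle D_X\rangle$ treated as independent parameters. The scenarios found to be viable, with a significant $D_X$-term, have heavy gauginos and
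\begin{equation}
-\frac{\langle D_X\rangle}{|\langle F_S\rangle|^2}\le O(\lambda^2),\qquad
|K'|=O(\lambda),\qquad K''\le O(\lambda). \label{eq:eyal}
\end{equation}
The existence of a complete model with these properties was left open. It also appeared that sfermion degeneracy could not solve the $\epsilon_K$ problem.

The relation between $D_X$ and the derivatives of $K$ at the vacuum was obtained by Arkani-Hamed, Dine and Martin~\cite{adm}. General formulas for the soft terms are given in refs.~\cite{kk,cj,scr}. Barreiro et al.~\cite{bccm} solved the case of one gaugino condensate in supergravity. Kurosawa and Maekawa~\cite{km} estimated $|D_X|/|F_S|^2\sim0.01$ when the dilaton is stabilized near a zero of $K''$. The general formulas involve only the vacuum point, where $K''$ and $K'''$ are unknown, so by themselves they do not bound the flavor violation.

In this work we use the whole region between the vacuum and weak coupling. We obtain three results which, to our knowledge, are new:

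(i) The two flavor dependent soft parameters are moments of the curvature over this region. If the curvature is at least $2/n$ there (the value for $K=-n\ln(S+\bar S)$), then
\begin{equation}
\frac{|F_\phi/\phi|}{|F_S|}\ge\frac{|K'|}{n},\qquad
-\frac{\langle D_X\rangle}{|F_S|^2}\ge\frac{K'^2}{n(n+\epsilon^2)} . \label{eq:intro}
\end{equation}
The constants are optimal, and the bounds extend to any number of moduli.

(ii) With no assumption on the curvature, non-negativity of the potential in this region gives an upper bound on $-\langle D_X\rangle$. For realistic condensates the bound makes all positively charged sfermions tachyonic. The scenarios of ref.~\cite{eyal} therefore cannot be realized in an absolutely stable vacuum.

(iii) They can be realized in metastable vacua, as can models with $D_X=0$. The flavon $F$-term, which was neglected in ref.~\cite{eyal}, is always present and obeys a sum rule.

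Section~\ref{s:frame} sets up the framework, and section~\ref{s:fermion} fixes the charges. The three results are derived in section~\ref{s:sfermion}, which ends with numerical estimates. We conclude in section~\ref{s:conclu}.

\section{The Framework \label{s:frame}}

We set $M_p=1$, $h=\delta_{GS}/2>0$ and $\sigma=S+\bar S$. The flavon and the matter fields $\Phi_i$, of charges $q_i$, are canonical, as in refs.~\cite{eyal,adm}. Further neutral moduli $T^a$ are allowed:
\begin{equation}
K_{\rm tot}=K(\sigma-hV_X,T,\bar T)+|\phi|^2e^{-V_X}+\sum_i|\Phi_i|^2e^{q_iV_X}.
\end{equation}
The gauge kinetic function is $S$, and the coefficients of the Yukawa operators are constant. A prime denotes $\partial/\partial\sigma$ at fixed $T$, and the indices $A,B$ run over $S$ and $T^a$. We define
\begin{equation}
\ell=-K',\qquad g=K'',\qquad \zeta=1+\frac{hg}{\ell},\qquad G_{AB}=K_{A\bar B}.
\end{equation}
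The vacuum has zero energy and lies at $\sigma_0\simeq4$. We work at tree level and neglect relative corrections of order $m_{3/2}^2/M_X^2$, where $M_X$ is the $U(1)_X$ vector mass. No expansion in $\delta_{GS}$ is made. We need the following facts and assumptions:

(i) The vector multiplet can be integrated out~\cite{adm,cj,scr}. The gauge invariant variables are
\begin{equation}
\hat S=S-h\ln\phi,\qquad \hat\Phi_i=\phi^{q_i}\Phi_i,\qquad \rho=|\phi|^2e^{-V_X}.
\end{equation}
From now on $\sigma$ denotes the invariant argument of $K$, $\sigma=\hat\sigma+h\ln\rho$, where $\hat\sigma=2\,{\rm Re}\,\hat S$. The equation of motion of $V_X$ is $\rho=h\ell$, and $\langle\rho\rangle=\epsilon^2$. The low-energy theory has K\"ahler potential $\hat K=K+h\ell$ and matter metrics $Z_i=\rho^{-q_i}$. Since $\partial\hat\sigma/\partial\sigma=\zeta$,
\begin{equation}
\frac{\partial\hat K}{\partial\hat\sigma}=-\ell,\qquad
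\hat g\equiv\frac{\partial^2\hat K}{\partial\hat\sigma^2}=\frac{g}{\zeta}.
\end{equation}

(ii) The standard expressions for the soft terms~\cite{kl} give
\begin{equation}
m_i^2=m_{3/2}^2+q_i\,m_D^2,\qquad
A_{ij}=-(A_0+n_{ij}A_1)Y_{ij},\qquad M=\frac{F^S}{\sigma}. \label{eq:soft}
\end{equation}
Here $M$ is the gaugino mass and $n_{ij}$ is the power of $\phi$ in $Y_{ij}$. With $\hat\partial_F=\hat F^A\hat\partial_A$ the derivative along the low-energy $F$-terms,
\begin{equation}
A_0=-\hat\partial_F\hat K,\qquad
A_1=-\hat\partial_F\ln\rho=-\frac{F^\phi}{\phi},\qquad
m_D^2=\hat\partial_F\hat\partial_{\bar F}\ln\rho=-\langle D_X\rangle .
\end{equation}
Note that $m_D^2$ may have either sign. Differentiating $\ln\rho=\ln h+\ln\ell(\hat\sigma+h\ln\rho,T,\bar T)$ once and twice, and using $F^S=\hat F^S-hA_1$, we recover the known formulas~\cite{adm,cj,scr}
\begin{equation}
A_1=\frac{F^AK_{A\bar S}}{\ell},\qquad
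\zeta\,m_D^2=F^A\bar F^B\,\partial_A\partial_{\bar B}\ln\ell . \label{eq:local}
\end{equation}

(iii) In the dilaton dominated case, $F^a=0$, we have $\hat F^S=\zeta F^S$, $A_0=\zeta\ell F^S$ and $A_1=gF^S/\ell$. Zero vacuum energy means $3m_{3/2}^2=\zeta g|F^S|^2$. Hence, for every $K$,
\begin{equation}
A_0A_1^*=3m_{3/2}^2 . \label{eq:sum}
\end{equation}
The flavor dependent term $A_1$ therefore cannot vanish. At fixed $m_{3/2}$ it grows when $A_0$ is made small.

(iv) We assume that $G>0$ for all $\sigma\ge\sigma_0$, and that the weak coupling form is approached as $\sigma\to\infty$:
\begin{equation}
\ell\simeq\frac1\sigma,\qquad g\simeq\frac1{\sigma^2},\qquad g'\simeq-\frac2{\sigma^3},\qquad
G\ {\rm bounded},\qquad G'\to0 . \label{eq:weak}
\end{equation}
In particular $\ell=\int_\sigma^\infty g\,d\sigma>0$. Sections~\ref{s:mom} and~\ref{s:gen} use the first three conditions only through the vanishing of $\ell$, $g/\ell$ and $g'/g$ at infinity.

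\section{The Fermion Sector \label{s:fermion}}

The charges enter only our numerical estimates. We take those of ref.~\cite{eyal}, listed in table~\ref{t:charges}, with neutral Higgs doublets.
\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$Q_{1,2,3}$ & $\bar u_{1,2,3}$ & $\bar d_{1,2,3}$ & $L_{1,2,3}$ & $\bar e_{1,2,3}$\\
\hline
$3,2,0$ & $4,2,0$ & $4,3,3$ & $5,3,2$ & $4,2,1$\\
\hline
\end{tabular}
\end{center}
\caption{The $U(1)_X$ charges.}
\label{t:charges}
\end{table}

In the fermion mass basis the charges become Hermitian matrices ${\cal Q}_{L,R}$, with $|{\cal Q}_{12}|\sim|q_1-q_2|\,\epsilon^{|q_1-q_2|}$. By eq.~(\ref{eq:soft}), the off-diagonal sfermion masses are $m_D^2{\cal Q}_{ij}$ in the $LL$ and $RR$ blocks. In the $LR$ block they are $-A_1[({\cal Q}_L)_{ij}m_{f_j}+m_{f_i}({\cal Q}_R)_{ij}]$, where $m_{f_i}$ are the fermion masses. The mass insertions that we shall use are
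\begin{equation}
(\delta^d_{12})_{LL}\sim(\delta^d_{12})_{RR}\sim\epsilon\,\frac{m_D^2}{\tilde m_q^2},\qquad
(\delta^e_{12})_{LR}\sim2\epsilon^2\,\frac{m_\mu A_1}{\tilde m_l^2}. \label{eq:ins}
\end{equation}

The fermion sector also fixes $K'$ at the vacuum, since $\ell=\epsilon^2/h$. We define
\begin{equation}
\kappa=\sigma_0\,\ell(\sigma_0)=\frac{2\sigma_0\epsilon^2}{\delta_{GS}},
\end{equation}
which would equal one for $K=-\ln\sigma$. If there is no other colored matter, cancellation of the $SU(3)^2U(1)_X$ anomaly at level one gives $8\pi^2h=\sum(2q_Q+q_{\bar u}+q_{\bar d})=26$. Then $\ell\simeq0.12$ and $\kappa\simeq0.5$. The choice $|K'|\simeq\lambda$ of eq.~(\ref{eq:eyal}) corresponds to $\kappa\simeq0.8$.

\section{The Sfermion Sector \label{s:sfermion}}

Flavor violation is controlled by $A_1$ and $m_D^2$. We first express them through the curvature and bound them from below. We then impose vacuum stability, and finally construct complete models.

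\subsection{Curvature Sum Rules \label{s:mom}}

Consider first the dilaton alone. The curvature of its manifold is
\begin{equation}
R=\frac{(\ln g)''}{g},
\end{equation}
with the sign and normalization of ref.~\cite{grs}, so that $R=2/n$ for $K=-n\ln\sigma$. Since $d\ell=-g\,d\sigma$, we may use $\ell$ as a coordinate. This is the linear multiplet variable, or the momentum coordinate of K\"ahler geometry~\cite{hs}. In terms of it,
\begin{equation}
g_\ell=-\frac{g'}{g},\qquad g_{\ell\ell}=R,\qquad
(\ln\ell)''=\frac{g}{\ell^2}\,(\ell g_\ell-g).
\end{equation}
By eq.~(\ref{eq:weak}), $g$ and $g_\ell$ vanish at $\ell=0$. Integrating $g_{\ell\ell}=R$ from that point gives
\begin{equation}
\frac{g}{\ell^2}=\int_0^1(1-x)\,R(x\ell)\,dx,\qquad
\frac{(\ln\ell)''}{g}=\int_0^1x\,R(x\ell)\,dx . \label{eq:mom}
\end{equation}
With eq.~(\ref{eq:local}) we obtain, for any superpotential,
\begin{equation}
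|A_1|^2=g|F^S|^2\int_0^1(1-x)\,R(x\ell)\,dx,\qquad
\zeta\,m_D^2=g|F^S|^2\int_0^1x\,R(x\ell)\,dx . \label{eq:rules}
\end{equation}

The measure $d\ell$ is proportional to the area element. The sum of the two rules therefore involves the mean curvature of the region $\sigma>\sigma_0$, as in the Gauss-Bonnet theorem. The $D_X$-term can vanish only if $R$ changes sign somewhere in this region.

\subsection{General Analysis \label{s:gen}}

We now allow any number of moduli, any mixing with the dilaton, and any direction of supersymmetry breaking. Let $e$ be the unit coordinate vector along $S$, and let $p=Ge$, so that $p_A=K_{A\bar S}$ and $e^\dagger p=g$. The Riemann tensor with two indices along $S$ is the Hermitian matrix
\begin{equation}
{\cal R}=(R_{A\bar BS\bar S})=G''-G'G^{-1}G' .
\end{equation}
The component of the supersymmetry breaking along the Green-Schwarz direction is $F_\parallel=F^Ap_A/g$. It equals $F^S=\sigma_0M$ if the dilaton dominates or if it has no kinetic mixing with the moduli.

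{\it Suppose that for some $n>0$, at the vacuum value of $T$,
\begin{equation}
{\cal R}\ge\frac2n\,pp^\dagger\qquad\mbox{for all }\sigma\ge\sigma_0 . \label{eq:H}
\end{equation}
Then, for any superpotential,
\begin{equation}
|A_1|\ge\frac{\ell}{n}\,|F_\parallel|,\qquad
m_D^2\ge\frac{g}{n\zeta}\,|F_\parallel|^2\ge\frac{\ell^2}{n(n+\epsilon^2)}\,|F_\parallel|^2 . \label{eq:main}
\end{equation}}

For the dilaton alone, eq.~(\ref{eq:H}) reads $R\ge2/n$. We derive eq.~(\ref{eq:main}) by a Riccati comparison, a standard method of Riemannian geometry. Define
\begin{equation}
B=\ell\,(\partial_A\partial_{\bar B}\ln\ell)=-G'-\frac{pp^\dagger}{\ell},\qquad
\beta=e^\dagger Be=\ell(\ln\ell)'',\qquad
C=\frac{\ell}{ng}\,pp^\dagger .
\end{equation}
The goal is to show that $B\ge C$.

We begin with the $SS$ component. The Cauchy-Schwarz inequality gives $p'^\dagger G^{-1}p'\ge g'^2/g$, so
\begin{equation}
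g''=e^\dagger{\cal R}e+p'^\dagger G^{-1}p'\ge\frac2n\,g^2+\frac{g'^2}{g}.
\end{equation}
Thus $(\ln g)''/g\ge2/n$. Eqs.~(\ref{eq:mom}) are identities for the function $g(\sigma)$ at fixed $T$, so for all $\sigma\ge\sigma_0$ they give
\begin{equation}
g\ge\frac{\ell^2}{n},\qquad \beta\ge\frac{\ell g}{n}. \label{eq:scalar}
\end{equation}

Next we differentiate the matrices. The definitions imply
\begin{equation}
\ell'=-g,\qquad p'=G'e=-Be-\frac g\ell\,p,\qquad
\Big(\frac\ell g\Big)'=\frac{\ell\beta}{g^2}.
\end{equation}
Using these, $G''={\cal R}+G'G^{-1}G'$ and $G^{-1}p=e$, we find
\begin{align}
B'&=-G''-\frac{G'ep^\dagger+pe^\dagger G'}{\ell}-\frac{g\,pp^\dagger}{\ell^2}
=-{\cal R}-BG^{-1}B,\\
C'&=\frac{\ell\beta}{ng^2}\,pp^\dagger-\frac2n\,pp^\dagger-BG^{-1}C-CG^{-1}B .
\end{align}
Since $CG^{-1}C=\ell^2pp^\dagger/(n^2g)$, the difference $E=B-C$ obeys
\begin{equation}
E'=-\Big({\cal R}-\frac2n\,pp^\dagger\Big)-EG^{-1}E
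-\frac{\ell}{ng^2}\Big(\beta-\frac{\ell g}{n}\Big)pp^\dagger .
\end{equation}
By eqs.~(\ref{eq:H}) and~(\ref{eq:scalar}), all three terms are negative semidefinite. Also $pp^\dagger\le gG$, so eq.~(\ref{eq:weak}) gives $E\to0$ as $\sigma\to\infty$. Hence $E(\sigma_0)\ge0$.

Contracting with the $F$-terms and using eq.~(\ref{eq:local}) gives $\zeta m_D^2\ge g|F_\parallel|^2/n$. The ratio $g/\zeta$ increases with $g$, so eq.~(\ref{eq:scalar}) implies $g/\zeta\ge\ell^2/(n+\epsilon^2)$. Finally, $A_1=gF_\parallel/\ell$ and $g\ge\ell^2/n$. This establishes eq.~(\ref{eq:main}).

When $F_\parallel=F^S$ we obtain eq.~(\ref{eq:intro}), or equivalently
\begin{equation}
\frac{|A_1|}{|M|}\ge\frac\kappa n,\qquad
\frac{m_D^2}{|M|^2}\ge\frac{\kappa^2}{n(n+\epsilon^2)} . \label{eq:ratio}
\end{equation}
At fixed $n$, the Cabibbo angle and the anomaly thus limit how far heavy gauginos can dilute the flavor violation.

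An example with mixing is $K=-n\ln u+K_0(T,\bar T)$, where $u=\sigma+f(T,\bar T)$, $P=-(f_{a\bar b})\ge0$ and $G_0=(K_{0,a\bar b})>0$. For $n=1$ this includes the tree-level heterotic potential. In the frame $(\partial u,dT^a)$ the metric is ${\rm diag}(n/u^2,\,G_0+nP/u)$. The only nonzero block of ${\cal R}-2pp^\dagger/n$ is
\begin{equation}
\frac{n}{u^3}\left[\,2P-P\,(P+uG_0/n)^{-1}P\,\right]\ge0,
\end{equation}
so eq.~(\ref{eq:H}) holds.

\subsection{Vacuum Stability \label{s:stab}}

We return to the case in which the dilaton is the only light modulus, and drop all assumptions on the curvature. A dot denotes $\partial/\partial\hat S$, so that $\dot\ell=-\hat g$. The low-energy potential is
\begin{equation}
V=e^{\hat K}|W|^2\left(\frac{|y|^2}{\hat g}-3\right),\qquad
y=b+\ell,\qquad b=-\frac{\dot W}{W}. \label{eq:V}
\end{equation}
At a vacuum with $W\ne0$, the conditions $V=\dot V=0$ read
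\begin{equation}
|y|^2=3\hat g,\qquad
\frac{\dot{\hat g}}{\hat g}=\frac{\dot b-\hat g}{y}-\frac{\hat g}{\bar y}
=\frac{\dot b}{y}-\frac23\,{\rm Re}\,y . \label{eq:stat}
\end{equation}
We insert them in $m_D^2=|\hat F^S|^2(-\dot{\hat g}/\ell-\hat g^2/\ell^2)$ and $A_1=\hat F^S\hat g/\ell$, with $|\hat F^S|^2=3m_{3/2}^2/\hat g$. The unknown derivatives of $K$ drop out:
\begin{equation}
\frac{m_D^2}{m_{3/2}^2}=1-\frac{|b|^2}{\ell^2}-\frac{3\dot b}{\ell y},\qquad
r\equiv\frac{|A_1|}{m_{3/2}}=\frac{|y|}{\ell}. \label{eq:mDW}
\end{equation}

Let the superpotential be a finite sum
\begin{equation}
W=\sum_kc_k\,e^{-a_k\hat S},\qquad 0\le a_1<a_2<\dots,\qquad c_k\ne0, \label{eq:W}
\end{equation}
with complex $c_k$ and commensurate exponents, as for gaugino condensates. A constant term is allowed. Set $\Delta=a_2-a_1$ and $r_1=1+a_1/\ell$, with $\ell$ evaluated at the vacuum.

{\it Suppose that $V\ge0$ for all $\sigma\ge\sigma_0$ and all values of the axion. Then $a_1>0$, $r\le r_1$, and
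\begin{equation}
\frac{m_D^2}{m_{3/2}^2}\le1-(r-1)^2-\frac{3\Delta}{\ell}\,\frac{r_1-r}{r_1+r}. \label{eq:upper}
\end{equation}
For a single condensate the last term is absent, $r=r_1$, and equality holds.}

Casas~\cite{casas} applied the maximum principle to $W/\dot W$ to show that, for the tree-level K\"ahler potential, a dilaton dominated vacuum is not a global minimum. Our derivation starts from the same idea. It applies to every $K$, and adds a quantitative form of the boundary Schwarz lemma~\cite{oss}.

Let $a$ be a common divisor of the exponents, $m=\Delta/a$, and $w=e^{-a(\hat S-\hat S_0)}$, where $\hat S_0$ is the vacuum. Then $b$ is a rational function of $w$, with $b=a_1+O(w^m)$. Each value of $\sigma\ge\sigma_0$ corresponds to a circle in the unit disk. If $a_1=0$, eq.~(\ref{eq:weak}) gives $|y|^2/\hat g\to1$ at weak coupling, and $V$ is negative there. Hence $a_1>0$.

Write $b=N_1/N_2$ with coprime polynomials. On the circle belonging to $\sigma$, the condition $V\ge0$ gives $|b+\ell(\sigma)|^2\ge3\hat g(\sigma)>0$. The polynomial $N_1+\ell(\sigma)N_2$ therefore has no zero on that circle. By the argument principle, the number of its zeros inside the circle does not depend on $\sigma$. For large $\sigma$ this number is zero, because $b+\ell\to a_1>0$ uniformly on the shrinking disk. It is therefore zero at $\sigma_0$ as well.

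With $y_0$ the vacuum value of $y$, the function
\begin{equation}
\psi(w)=\frac{y_0}{b(w)+\ell(\sigma_0)}
\end{equation}
is thus holomorphic on the closed unit disk. It obeys $|\psi|\le1$ on the boundary, and hence everywhere in the disk. Moreover $\psi(1)=1$, and $\alpha=\psi(0)$ has modulus $r/r_1$. This proves $r\le r_1$. For one condensate $b=a_1$ is constant, and the statement follows from eq.~(\ref{eq:mDW}).

For more than one term, $\psi$ is not constant and $|\alpha|<1$. The function $\chi=(\psi-\alpha)/(1-\bar\alpha\psi)$ is bounded by one and is $O(w^m)$. The Schwarz lemma gives $|\chi|\le|w|^m$. Since $|\chi(1)|=1$, letting $w\to1$ along the real axis gives $|\chi_w(1)|\ge m$, that is,
\begin{equation}
|\psi_w(1)|\ge m\,\frac{|1-\alpha|^2}{1-|\alpha|^2}\ge m\,\frac{1-|\alpha|}{1+|\alpha|}.
\end{equation}
Because $|\psi|$ is maximal at $w=1$, where $\psi=1$, the derivative $\psi_w(1)$ is real and non-negative. By the chain rule $\dot b/y=a\,\psi_w(1)$ at the vacuum, so
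\begin{equation}
\frac{\dot b}{y}\ge\Delta\,\frac{r_1-r}{r_1+r}.
\end{equation}
Together with $|b|=|y-\ell|\ge\ell\,|r-1|$ and eq.~(\ref{eq:mDW}), this establishes eq.~(\ref{eq:upper}).

As a check, one condensate gives $m_D^2=m_{3/2}^2(1-a_1^2/\ell^2)$. This agrees with the $D_X$-term in eqs.~(20) and~(22) of ref.~\cite{bccm}, once their condition~(26) for zero vacuum energy is used.

The bound has two consequences. First, $m_D^2\le m_{3/2}^2$ for all exponents. The parameter $z=m_{3/2}^2/m_D^2$ of ref.~\cite{eyal} cannot lie between 0 and 1, whereas the benchmark proposed there has $z=0.4$.

Second,
\begin{equation}
a_1\ge12\,\ell\quad{\rm and}\quad\Delta\ge\ell\qquad\Longrightarrow\qquad m_D^2<-m_{3/2}^2 . \label{eq:tach}
\end{equation}
Indeed, for $r>1+\sqrt2$ the second term of eq.~(\ref{eq:upper}) is below $-2$. For $r\le1+\sqrt2$ the third term is at most $-3(12-\sqrt2)/(14+\sqrt2)<-2$. The conditions in eq.~(\ref{eq:tach}) are mild. For $\ell\le0.2$ they hold for all sums with $a_k=8\pi^2/N_k$ and integers $N_k\le20$, since then $a_1>3.9$ and $\Delta\ge8\pi^2/380>0.2$.

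By eq.~(\ref{eq:soft}), every sfermion with $q_i\ge1$ is then tachyonic at the high scale. For such condensates, with or without a constant term, the tree-level potential is therefore negative either at weaker coupling or along a sfermion direction. No choice of $K$ gives an absolutely stable vacuum.

\subsection{A Viable Scenario \label{s:viable}}

We now show that metastable vacua exist. Let $\hat R=\hat g_{\ell\ell}$ be the curvature of the low-energy dilaton metric. It is known that $\hat R<2/3$ is the criterion for local stability when the superpotential can be adjusted~\cite{grs,covi}. We give the short construction needed here.

At a real point $\hat S_0$ with $\hat R<2/3$, set $y=\sqrt{3\hat g}$ and require
\begin{equation}
b=y-\ell,\qquad
\dot b=y\Big(\frac{\dot{\hat g}}{\hat g}+\frac{2y}3\Big),\qquad
\ddot b=\frac{\dot b^2}{y}-y\,\hat g\Big(\frac23-\hat R\Big). \label{eq:jet}
\end{equation}
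These conditions and the value of $m_{3/2}$ fix $W$ and its first three derivatives. For any four distinct exponents in eq.~(\ref{eq:W}), they form a Vandermonde system with a unique real solution for the $c_k$.

The first two conditions are eqs.~(\ref{eq:stat}). To find the masses, write $V=3e^{\hat K}|W|^2(e^\Gamma-1)$ with $\Gamma=\ln(|y|^2/3\hat g)$, and $\hat S=\hat S_0+s+i\theta$. Eqs.~(\ref{eq:stat}) give $\partial\bar\partial\ln y=\hat g/3$ at the vacuum, so
\begin{equation}
\Gamma_{ss}+\Gamma_{\theta\theta}=4\hat g\Big(\frac23-\hat R\Big),\qquad
\Gamma_{\theta\theta}=\frac{2(\dot b^2-y\ddot b)}{y^2}=2\hat g\Big(\frac23-\hat R\Big).
\end{equation}
The mixed derivative vanishes because $\Gamma$ is even in $\theta$. Both real scalars have mass squared $(2-3\hat R)m_{3/2}^2>0$. It remains to choose $K$, and we do so in two ways.

(i) {\it Arbitrary soft terms.} Prescribe $\ell_0>0$, $g_0>0$ and any value of $g'$ at $\sigma_0$. Since $\hat R$ is an increasing affine function of $g''$, we can choose $g''(\sigma_0)$ so that $\hat R<2/3$. Take any $\sigma_1>\max(\sigma_0,1/\ell_0)$. Extend these data to a smooth positive function $g$ that equals $1/\sigma^2$ for $\sigma\ge\sigma_1$ and obeys
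\begin{equation}
\int_{\sigma_0}^{\sigma_1}g\,d\sigma=\ell_0-\frac1{\sigma_1}.
\end{equation}
This is possible because the right-hand side is positive. Then $K=-\ln\sigma$ beyond $\sigma_1$, and $\ell(\sigma_0)=\ell_0$. By eq.~(\ref{eq:local}),
\begin{equation}
\frac{A_1}{M}=\frac{\sigma_0\,g_0}{\ell_0},\qquad
\frac{m_D^2}{|M|^2}=-\frac{\sigma_0^2}{\zeta}\left(\frac{g'}{\ell_0}+\frac{g_0^2}{\ell_0^2}\right).
\end{equation}
The first ratio can be any positive number and the second any real number. For $m_D^2\ge0$ all sfermion masses squared are positive.

This settles the existence question of ref.~\cite{eyal}. All values of $K'$, $K''$ and $D_X/|F_S|^2$ proposed there occur in metastable Minkowski vacua, but always together with the $A_1$ of eq.~(\ref{eq:sum}). The choice $g'=-g_0^2/\ell_0$ gives $D_X=0$ and exactly universal tree-level scalar masses.

(ii) {\it A closed form that saturates the bounds.} For $n\ge3$ and $0<c<d$, take
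\begin{equation}
K=-n\ln(\sigma+c)+(n-1)\ln(\sigma+d). \label{eq:model}
\end{equation}
This obeys eq.~(\ref{eq:weak}). With $\nu=1-1/n$ and $t=(\sigma+c)/(\sigma+d)<1$,
\begin{equation}
g=\frac{n(1-\nu t^2)}{(\sigma+c)^2},\qquad
R=\frac2n\left[1+\frac{\nu t^3\,\{4-3(1+\nu)t+\nu(1+\nu)t^3\}}{(1-\nu t^2)^3}\right].
\end{equation}
The expression in braces has derivative $-3(1+\nu)(1-\nu t^2)<0$ and equals $(1-\nu)^2$ at $t=1$. Hence $g>0$ and $R\ge2/n$ everywhere.

Fix $c$ by the required value of $\ell(\sigma_0)$, with $\kappa<n$, and let $d$ grow. Near the vacuum $g\to\ell^2/n$ and $\hat g\to\ell^2/(n+h\ell)$, together with their derivatives. Therefore
\begin{equation}
\hat R\to\frac{2n^2}{(n+\epsilon^2)^3}<\frac23 ,
\end{equation}
and a metastable vacuum exists for all large $d$. Its soft terms approach
\begin{equation}
\frac{A_1}{M}=\frac\kappa n,\qquad
\frac{m_D^2}{|M|^2}=\frac{\kappa^2}{n(n+\epsilon^2)},\qquad
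\frac{m_{3/2}^2}{|M|^2}=\frac{\kappa^2(n+\epsilon^2)}{3n^2}. \label{eq:sat}
\end{equation}
For every $n\ge3$, both constants in eq.~(\ref{eq:ratio}) are thus optimal among complete models. The tree-level flavor violation goes to zero as $n$ grows.

\subsection{Numerical Estimates}

The statements of this subsection are order of magnitude estimates, because eq.~(\ref{eq:ins}) contains unknown $O(1)$ coefficients. We take $\epsilon=0.2$, $\zeta\simeq1$ and dilaton dominance. We use the low-energy masses of ref.~\cite{eyal} with an average charge of 3:
\begin{equation}
\tilde m_q^2\simeq m_{3/2}^2+3m_D^2+7M^2,\qquad
\tilde m_l^2\simeq m_{3/2}^2+3m_D^2+0.3M^2 .
\end{equation}
Rescaling the limits of ref.~\cite{ggms} to the kaon bounds of ref.~\cite{inp} and to $Br(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{meg} gives roughly
\begin{equation}
\sqrt{|{\rm Im}\,(\delta^d_{12})_{LL}(\delta^d_{12})_{RR}|}\lesssim10^{-4}\,\frac{\tilde m_q}{\rm TeV},\qquad
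|(\delta^e_{12})_{LR}|\lesssim10^{-6}\,\frac{\tilde m_l}{\rm TeV}.
\end{equation}

Eq.~(\ref{eq:main}) implies $m_{3/2}^2\lesssim nm_D^2/3$ and $M^2\lesssim n^2m_D^2/\kappa^2$. Hence, for any superpotential,
\begin{equation}
\delta^d_{12}\gtrsim\frac{\epsilon}{3+n/3+7n^2/\kappa^2}.
\end{equation}
For $\kappa=0.5$ and $O(1)$ phases, $\epsilon_K$ then requires $\tilde m_q\gtrsim8$~TeV if $n=3$.

When the gauginos dominate the slepton masses, $\mu\to e\gamma$ requires $A_1/M\lesssim0.02\,(M/{\rm TeV})^2$. For any K\"ahler potential this means
\begin{equation}
\frac{K''}{|K'|}\lesssim5\times10^{-3}\left(\frac{M}{\rm TeV}\right)^2,
\end{equation}
which is far stronger than eq.~(\ref{eq:eyal}) for $M\sim1$~TeV. Under the assumption~(\ref{eq:H}) it requires $n\gtrsim25\,({\rm TeV}/M)^2$.

The benchmark of ref.~\cite{eyal} has $M\simeq370$~GeV, $m_{3/2}\simeq90$~GeV, $\tilde m_l\simeq330$~GeV and $\kappa\simeq0.8$. Eq.~(\ref{eq:sum}) gives $A_1\simeq80$~GeV, and $(\delta^e_{12})_{LR}$ is about twenty times the present limit.

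By contrast, take the model~(\ref{eq:model}) with $n=30$, $\kappa=0.5$ and $M=1.2$~TeV. Then $\tilde m_q\simeq3.2$~TeV, $\tilde m_l\simeq0.66$~TeV and $A_1\simeq m_D\simeq20$~GeV. The tree-level insertions are $\delta^d_{12}\sim10^{-5}$ and $(\delta^e_{12})_{LR}\sim4\times10^{-7}$. Both limits are met, with $O(1)$ phases. This spectrum lies outside the range $M^2\lesssim4\tilde m_q^{o\,2}$, with $\tilde m_q^{o}$ the high-scale squark mass, which was imposed in ref.~\cite{eyal} to avoid unbounded directions. By section~\ref{s:stab} the vacuum is at best metastable in any case.

\section{Conclusions \label{s:conclu}}

We have determined which soft terms can arise when an anomalous $U(1)_X$ flavor symmetry is combined with supersymmetry breaking by the dilaton. The flavor dependent terms are the two curvature moments in eq.~(\ref{eq:rules}). If the curvature is at least $2/n$ between the vacuum and weak coupling, they obey
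\begin{equation}
\frac{|A_1|}{|M|}\ge\frac\kappa n,\qquad
\frac{-\langle D_X\rangle}{|M|^2}\ge\frac{\kappa^2}{n(n+\epsilon^2)},
\end{equation}
with optimal constants. Whatever the curvature, realistic sums of condensates give no absolutely stable vacuum. Metastable vacua exist for any $D_X$ and any nonzero $A_1$, subject to $A_0A_1^*=3m_{3/2}^2$.

These results have limits. The curvature condition is a hypothesis on $K$, and we have not derived it from string theory. The flavon and matter metrics were taken to be canonical; a moduli dependent flavon metric can cancel the $D_X$-term~\cite{cj,scr}. The models of section~\ref{s:viable} are tuned effective theories, and we have not studied their Higgs sector, lifetime or cosmology. Finally, loops of the $U(1)_X$ gaugino add flavor violation of order $q_i^2g_X^2M^2/2\pi^2$ times a logarithm, where $g_X$ is the $U(1)_X$ coupling~\cite{knty}. This effect does not decrease with $n$, and it must be included in a detailed fit of the models with small tree-level violation.

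\end{document}
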